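\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[includehead,includefoot,margin=23mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sit}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
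\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\fract}{Frac}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\coker}{coker}

\title[Free $\GA$-actions on $\AF^3$ in positive characteristic]
{Free additive group actions on affine three-space in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: additive group actions, unipotent groups,
translations, tame ramification, \'etale cohomology.}

\begin{document}

\begin{abstract}
Kaliman proved that a fixed point free action of the additive group on
complex affine three-space is a translation. We show that over a field of
characteristic $p>0$ this remains true for all actions whose degree in the
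group parameter is smaller than $p$. It fails in degree $p$, even for
actions with trivial stabilizer schemes.

Over an algebraically closed field, the same sharp bound holds for the
degree of the orbits of a free action of a smooth connected unipotent group
of dimension $n-2$ on $\AF^n$. More precisely, for $p\neq 2$ such an action
is a translation if and only if finitely many covers of curves attached to
it are tamely ramified.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $\KK$ of characteristic $p>0$,
except in Theorem~\ref{th:main}, where the ground field need not be closed.
Varieties are integral, and points are closed unless they are called generic
or geometric. The letter $\ell$ always denotes a prime different from $p$,
and cohomology means \'etale cohomology.

Let $U$ be a smooth connected unipotent group of dimension $r\geq 1$, for
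instance the additive group $\GA$. An action of $U$ on a variety $X$ is
\emph{free} if the stabilizer scheme of every point is trivial. It is
\emph{equivariantly trivial} if $X$ is equivariantly isomorphic to a product
$U\times Y$, where $U$ acts on the first factor by multiplication. An action
on $\AF^n$ is a \emph{translation} if this holds with $Y=\AF^{n-r}$.

Free $\GA$-actions on $\AF^2$ are translations, by the theorems of
Rentschler in characteristic zero and of Miyanishi in positive
characteristic \cite{Re,Mi71}. On $\CC^4$ there is a counterexample due to
Winkelmann \cite{Wi}. The case of $\CC^3$ was a long-standing problem (see
\cite{Sn,Kr,DaF,DeF}), which Kaliman solved affirmatively in \cite{Ka}. His
theorem was extended to all fields of characteristic zero in \cite{DK}, and
to smooth contractible complex threefolds by Kaliman and Saveliev \cite{KS}.
A version for unipotent groups of dimension $n-2$ acting on $\CC^n$ is
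indicated in \cite[Remark~5.5]{Ka}.

These proofs need the smoothness of the quotient surface as an input. For
$\CC^3$ it is supplied by a theorem of Miyanishi \cite{Mi86}, which does not
cover positive characteristic (see \cite{SK} for partial results). For
contractible threefolds it is obtained in \cite{KS} from gauge theory. By
spreading out, Kaliman's theorem holds in characteristic $p$ when $p$ is
large, in an unspecified way, with respect to the total degree of the
action. We know of no other published version of it in positive
characteristic.

Our main result determines the exact range of degrees in which Kaliman's
theorem holds. In Theorem~\ref{th:main} we prove that \emph{a fixed point
free $\GA$-action on $\AF^3$, given by polynomials of degree smaller than
$p$ in the group parameter, is a translation}. No condition is imposed on
the degree in the coordinates of $\AF^3$. The bound cannot be improved for
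any $p$, since
\[
t\cdot(x,y,z)=(x,\ y+t+x^{p-1}t^p,\ z+xt)
\]
is free and is not a translation. In Corollary~\ref{cor:unipotent} we obtain
both statements for every $U$ acting freely on $\AF^{r+2}$, in terms of the
degree of a general orbit.

The degree enters only through ramification. Let $X$ be a smooth factorial
affine variety of dimension $r+2$ having the $\ZZ/\ell$-cohomology of a
point for all $\ell$, and let $U$ act freely on $X$. The quotient
$S=\spec\KK[X]^U$ is a normal affine surface. The general orbits lying above
a curve $C\subseteq S$ are parametrized by a finite cover $\theta_C$ of the
normalization of $C$. In Theorem~\ref{th:structure} we show that $X\to S$ is
surjective, and that each $\theta_C$ is purely inseparable or is a
polynomial map $\AF^1\to\AF^1$. This is the counterpart of results of Bonnet
\cite{Bon} and Kaliman \cite[Proposition~3.2]{Ka}, and the use of the covers
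$\theta_C$ is taken from \cite{Ka}. We say that the action is of tame type
if all the $\theta_C$ are tamely ramified, and of wild type otherwise. For
$p\neq2$, Theorem~\ref{th:tame} states that actions of tame type are
equivariantly trivial. By contrast, free actions of wild type on $\AF^3$
depend on arbitrarily many parameters, see Corollary~\ref{cor:moduli}. We do
not classify all of them.

We do not assume that $S$ is smooth. The proof compares the constant sheaf
on $S$ with the sheaf freely generated by the orbits in each fiber. This
relates the abelian subcovers of the $\theta_C$ to the orders of the local
fundamental groups of $S$. As in \cite{KS}, these groups have no characters
of order $\ell$. If $p\neq2$ and a tame action is not equivariantly trivial,
the relation forces one of them to have a non-trivial cyclic Sylow
$2$-subgroup, which is a contradiction.

The text is arranged as follows. Section~\ref{sec1} collects the basic
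properties of the quotient morphism. Section~\ref{sec2} introduces the sheaf
of orbits and describes the covers $\theta_C$. Actions of wild type are
constructed in Section~\ref{sec3}. Actions of tame type are treated in
Section~\ref{sec4}, which ends with the main theorem.

\section{Generalities on free unipotent actions}\label{sec1}

In this section we define the covers attached to a free action and study the
quotient morphism along a transversal surface.

\begin{sit}\label{sit:generic}
The group $U$ is a successive central extension of copies of $\GA$. Hence
$U\simeq\AF^r$ as a variety, and $U$-torsors over affine schemes are
trivial. The orbits of $U$ in an affine variety are closed
\cite[Proposition~4.10]{Bor}. If $U$ acts freely on a variety $Y$, then some
dense stable open subset of $Y$ is a $U$-torsor over a variety
\cite[Expos\'e~V, Th\'eor\`eme~8.1]{SGA3}. After shrinking the base, this
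subset has the form $U\times Y_0$, with $Y_0$ affine and
$\KK(Y_0)=\KK(Y)^U$.

From now on $X$ is a smooth affine variety of dimension $r+2$ such that
$\KK[X]$ is factorial, and $U$ acts freely on $X$. We put $A=\KK[X]^U$ and
$S=\spec A$, and we write $\pi:X\to S$ for the quotient morphism.
\end{sit}

The following facts are standard; compare with \cite[Lemma~2.1]{Ka}.

\begin{lemma}\label{lm:basic}
The following hold.
\begin{enumerate}[$(i)$]
\item $S$ is a factorial affine surface. There is a nonzero $h\in A$ such
that $X_h\simeq U\times S_h$, equivariantly and over $S_h$.
\item For every irreducible closed curve $C\subseteq S$, the scheme
$E_C=\pi^{-1}(C)$ is integral and dominates $C$.
\item Every geometric fiber of $\pi$ is, as a set, a finite disjoint union
of closed orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\KK[X]$ be nonzero with $U$-stable divisor. Then $f(ux)/f(x)$ is a
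unit on $U\times X$, so it does not depend on $u$, and $f\in A$. Being
connected, $U$ stabilizes each component of a stable divisor. Therefore $A$
is factorial, its prime elements remain prime in $\KK[X]$, and
$\fract A=\KK(X)^U$. This field has transcendence degree two. By Zariski's
theorem, the intersection of a normal affine domain with a subfield of
transcendence degree at most two is finitely generated, see \cite{Za} and
\cite[Chapter~V]{Na}. So $A$ is finitely generated. The complement of the
affine open subset $U\times Y_0$ of \ref{sit:generic} is a stable divisor,
hence the zero set of some $h\in A$. This gives $(i)$.

If $C$ is defined by the prime $f\in A$, then $f$ is prime in $\KK[X]$ and
$f\KK[X]\cap A=fA$. This gives $(ii)$. Every stable prime divisor of $X$ is
one of the $E_C$, so none lies in a fiber. Thus all non-empty geometric
fibers have dimension $r$, and their irreducible components are the orbits
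they contain.
\end{proof}

Let $C\subseteq S$ be an irreducible closed curve. The field $\KK(E_C)^U$
has transcendence degree one, so it is a finite extension of $\KK(C)$.

\begin{definition}
Let $\widetilde C$ be the normalization of $C$, and let
$\theta_C:Z_C\to\widetilde C$ be the normalization of $\widetilde C$ in
$\KK(E_C)^U$. We denote by $d_C$ the degree of $\theta_C$ and by $q_C$ its
inseparable degree. The curve $C$ is \emph{exceptional} if $d_C>1$.

The action is \emph{separable} if $q_C=1$ for all $C$. It is of \emph{tame
type} if, in addition, all ramification indices of all the $\theta_C$ are
prime to $p$, including those at the points at infinity. Otherwise it is of
\emph{wild type}.
\end{definition}

\begin{notation}\label{not:open}
We put $\Gamma=S\setminus S_h$. Every exceptional curve is a component of
$\Gamma$, and an equivariantly trivial action has no exceptional curve.

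Let $C$ be a component of $\Gamma$. We apply \ref{sit:generic} to $E_C$,
noting that a proper stable closed subset of $E_C$ consists of finitely many
orbits. We obtain a dense open subset $C^\circ\subseteq C$, contained in the
smooth loci of $S$ and of $\Gamma$, such that
\begin{equation}\label{eq:open}
\pi^{-1}(C^\circ)\simeq U\times\theta_C^{-1}(C^\circ)
\quad\text{over }C^\circ .
\end{equation}
We may assume that the separable part of $\theta_C$ is \'etale over
$C^\circ$.
\end{notation}

Our first lemma on these covers bounds their degrees.

\begin{lemma}\label{lm:degree}
Let $X\subseteq\AF^N$ be a closed embedding in which a general orbit has
degree $\delta$. Then $d_C\leq\delta$ for all $C$. In particular, the action
is of tame type if $\delta<p$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of $S$ at the generic point of $C$, which is a
discrete valuation ring. The scheme $X\times_S\spec R$ is an integral closed
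subscheme of $\AF^N_R$. Its closure in $\PP^N_R$ is flat over $R$, and the
generic fiber has degree $\delta$. So the special fiber has degree $\delta$
as well. One of its components is the closure $Y$ of the generic fiber of
$E_C\to C$, whence $\deg Y\leq\delta$. The normalization of $Y$ is a
projective variety over the field $\KK(Z_C)$. Therefore the degree of $Y$
over $\KK(C)$ is a multiple of $d_C$.
\end{proof}

\begin{sit}\label{sit:slice}
Let $x\in X$ and $s=\pi(x)$. Choose a smooth locally closed surface
$V\subseteq X$ meeting the orbit $Ux$ transversally at $x$. After shrinking
$V$, the map
\[
a:U\times V\to X,\qquad (u,v)\mapsto uv,
\]
is \'etale. Put $\varphi=\pi|_V$, so that
$\pi\circ a=\varphi\circ\mathrm{pr}_2$. By Lemma~\ref{lm:basic}, the
morphism $\varphi$ is quasi-finite, and it is \'etale over $S_h$.

Let $V_x$ and $S_s$ be the spectra of the henselized local rings of $V$ at
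$x$ and of $S$ at $s$. Let $V_x^*$ and $S_s^*$ be the complements of their
closed points. Then $V_x$ is open and closed in $V\times_SS_s$, and
$V_x\to S_s$ is finite and generically \'etale. We fix one such $V$ for each
$x$, and we denote by $\mu(x)$ the degree of $V_x\to S_s$. Finally, $G_s$
denotes the \'etale fundamental group of $S_s^*$.
\end{sit}

\begin{lemma}\label{lm:local}
With this notation, the following hold.
\begin{enumerate}[$(i)$]
\item If $s\in C^\circ$ for a component $C$ of $\Gamma$, then $\mu(x)=q_C$.
\item If the action is separable, then $V_x^*\to S_s^*$ is the universal
\'etale cover. Hence $G_s$ is finite of order $\mu(x)$, and it is trivial if
and only if $S$ is smooth at $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The schemes $V_x$ and $S_s$ are regular, so $V_x\to S_s$ is flat and
its degree may be computed over $C$. Let $W=\varphi^{-1}(C^\circ)$. By
\eqref{eq:open}, the composite $U\times W\to\pi^{-1}(C^\circ)\to Z_C$ is
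smooth. It factors through $W$, so $W\to Z_C$ is \'etale. Thus $\mu(x)$ is
the ramification index of $\theta_C$ at a point above $C^\circ$, which is
$q_C$.

$(ii)$ The argument for $(i)$ applies at every point of $V$ lying above some
$C^\circ$. Hence $\varphi$ is \'etale outside a finite set, and
$V_x^*\to S_s^*$ is finite \'etale. The punctured spectrum of a strictly
henselian regular local ring of dimension two is simply connected, by purity
\cite[Expos\'e~X, Th\'eor\`eme~3.4]{SGA2}. All assertions follow.
\end{proof}

\section{The sheaf of orbits}\label{sec2}

In this section we assume that $X$ is \emph{acyclic}, meaning that
$H^i(X,\ZZ/\ell)=0$ for all $i>0$ and all $\ell\neq p$. Affine spaces are
acyclic. We let $\Lambda=\ZZ/\ell^m$, with $m\geq1$, and we trivialize Tate
twists. We refer to \cite[Chapter~VI]{Mil} for base change, trace maps and
Poincar\'e duality.

\begin{definition}
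The \emph{sheaf of orbits} is the constructible sheaf
$\cF=R^{2r}\pi_!\Lambda$ on $S$.
\end{definition}

Every orbit is isomorphic to $\AF^r$. By base change and
Lemma~\ref{lm:basic}~$(iii)$, we have $R^i\pi_!\Lambda=0$ for $i\neq 2r$.
The stalk of $\cF$ at a geometric point $\xi$ has a basis consisting of the
classes $[O]$ of the orbits $O$ above $\xi$. Poincar\'e duality on $X$ gives
\begin{equation}\label{eq:vanishing}
H^i_c(S,\cF)=H^{i+2r}_c(X,\Lambda)=0\qquad\text{for }i\leq3 .
\end{equation}
The next lemma describes how the stalks of $\cF$ fit together.

\begin{lemma}\label{lm:stalk}
In the notation of \ref{sit:slice}, let $\xi$ be a geometric point of $S_s$,
and let $V_x(\xi)$ be the set of its lifts to $V_x$. The natural map
$\cF_s\to\cF_\xi$ sends $[Ux]$ to $\sum_{v\in V_x(\xi)}[Uv]$.
\end{lemma}

\begin{proof}
Applying $R^{2r}\pi_!$ to the trace $a_!\Lambda\to\Lambda$ gives a morphism
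$\varphi_!\Lambda\to\cF$. Since $a$ maps $U\times\{v\}$ isomorphically onto
$Uv$, this morphism sends the class of a geometric point $v$ to $[Uv]$. The
characteristic function of $V_x$ in $V\times_SS_s$ has support finite over
$S_s$, so it is a section of $\varphi_!\Lambda$ over $S_s$. Its image in
$\cF$ has the two stated germs at $s$ and at $\xi$.
\end{proof}

\begin{notation}\label{not:trace}
Let $j:S_h\to S$ be the inclusion. We have $j^*\cF=\Lambda$, and
$j_*\Lambda=\Lambda$ because $S$ is normal. Adjunction yields a morphism
$\tau:\cF\to\Lambda$. Taking $\xi$ generic in Lemma~\ref{lm:stalk}, we find
$\tau[Ux]=\mu(x)$. The kernel, image and cokernel of $\tau$ form exact
sequences
\begin{equation}\label{eq:sequences}
0\to\cK\to\cF\to\cI\to0,\qquad 0\to\cI\to\Lambda\to\cQ\to0 .
\end{equation}
The sheaves $\cK$ and $\cQ$ are supported on $\Gamma$. We have
$\cQ_s=\Lambda/\mu_s\Lambda$, where $\mu_s$ is the greatest common divisor
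of the integers $\mu(x)$ with $\pi(x)=s$, and $\mu_s=0$ if the fiber is
empty.

Let $C$ be a component of $\Gamma$. By \eqref{eq:open}, the sheaf $\cF$
coincides with $\theta_{C*}\Lambda$ on $C^\circ$. There $\tau$ is $q_C$
times the sum of the coordinates, by Lemma~\ref{lm:local}~$(i)$. As $q_C$ is
a unit in $\Lambda$, the support of $\cQ$ lies in the finite set
$\Gamma\setminus\bigcup C^\circ$, and $\cL_C=\cK|_{C^\circ}$ is the local
system of vectors with sum zero. We denote by $B_C$ the Galois group of the
largest abelian subextension of $\KK(Z_C)/\KK(C)$.
\end{notation}

We can now compute the cohomology of these sheaves. Sums indexed by $C$ run
over the components of $\Gamma$.

\begin{lemma}\label{lm:cohomology}
The following hold.
\begin{enumerate}[$(i)$]
\item $H^i_c(S,\Lambda)=0$ for $i\leq 3$, and $H^i_c(S,\cK)=0$ for $i\leq1$.
\item The connecting homomorphisms of \eqref{eq:sequences} give isomorphisms
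\[
\bigoplus_{s\in S}\Lambda/\mu_s\Lambda\ \xrightarrow{\ \sim\ }\
H^1_c(S,\cI)\ \xrightarrow{\ \sim\ }\ H^2_c(S,\cK)\simeq
\bigoplus_C B_C\otimes\Lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $H^0_c(S,\Lambda)=0$. To show that $H^1_c(S,\Lambda)=0$ we may take
$\Lambda=\ZZ/\ell$. Write $S=\overline S\setminus D$, where $\overline S$ is
a normal projective surface and $D$ is the support of an ample divisor. The
support of an ample divisor on a normal projective surface is connected
\cite[Corollary~III.7.9]{Ha}. We apply this to $\overline S$ and to its
connected finite \'etale covers. It follows that
$H^i(\overline S,\Lambda)\to H^i(D,\Lambda)$ is bijective for $i=0$ and
injective for $i=1$. Hence $H^1_c(S,\Lambda)=0$.

The second sequence in \eqref{eq:sequences} now gives
\[
H^0_c(S,\cI)=0,\qquad H^0(S,\cQ)\simeq H^1_c(S,\cI),\qquad
H^i_c(S,\cI)\simeq H^i_c(S,\Lambda)\quad\text{for }i\geq2 .
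\]
By \eqref{eq:vanishing}, the first sequence gives $H^0_c(S,\cK)=0$. It also
shows that $H^i_c(S,\cI)\to H^{i+1}_c(S,\cK)$ is bijective for $i\leq2$ and
injective for $i=3$. Since $\cK$ is supported on a curve, its cohomology
vanishes in degrees greater than two. This proves everything except the last
isomorphism in $(ii)$.

We have $H^2_c(S,\cK)=\bigoplus_C H^2_c(C^\circ,\cL_C)$, and each summand is
the module of coinvariants of the monodromy of $\cL_C$. Let $\Pi$ be the
Galois group of a Galois closure of the separable part of
$\KK(Z_C)/\KK(C)$, and let $\Pi'$ be the subgroup fixing this separable
part. Then $\cL_C$ corresponds to $J\otimes\Lambda$, where $J$ is the kernel
of the augmentation $\ZZ[\Pi/\Pi']\to\ZZ$. The homology sequence and
Shapiro's lemma yield
\[
J_\Pi=\coker\big(H_1(\Pi',\ZZ)\to H_1(\Pi,\ZZ)\big)=B_C .\qedhere
\]
\end{proof}

The following theorem applies to actions of both types. For complex
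threefolds, its first two assertions correspond to
\cite[Proposition~3.2 and Remark~3.3]{Ka}. We let $j_C:C^\circ\to S$ be the
inclusion.

\begin{theorem}\label{th:structure}
If $X$ is acyclic, then the following hold.
\begin{enumerate}[$(i)$]
\item The morphism $\pi$ is surjective.
\item For every exceptional curve $C$, either $\theta_C$ is purely
inseparable, or both $Z_C$ and $\widetilde C$ are isomorphic to $\AF^1$.
\item For $\Lambda=\ZZ/\ell$ with $\ell$ large, $\tau$ is surjective and the
natural map $\cK\to\bigoplus_C j_{C*}\cL_C$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ If a fiber were empty, then $\ZZ/\ell^m$ would embed in
$\bigoplus_CB_C\otimes\ZZ/\ell^m$ for all $m$, by
Lemma~\ref{lm:cohomology}~$(ii)$. This is impossible, since the $B_C$ are
finite.

$(iii)$ The integers $\mu_s$ are now nonzero and take finitely many values.
Let $\Lambda=\ZZ/\ell$, where $\ell$ divides none of the $\mu_s$ and none of
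the $d_C$. Then $\cQ=0$, so all the groups $H^i_c(S,\cK)$ vanish by
Lemma~\ref{lm:cohomology}. Put $\cK'=\bigoplus_Cj_{C*}\cL_C$. The kernel and
the cokernel of $\cK\to\cK'$ have finite support, and the kernel is zero
because $H^0_c(S,\cK)=0$.

On $\widetilde C$, the sheaf $\theta_{C*}\Lambda$ is the direct image of its
restriction $\Lambda\oplus\cL_C$ to $C^\circ$. Taking Euler characteristics
with compact support, we obtain
\[
0\leq\dim H^0(S,\cK'/\cK)=\chi_c(S,\cK')
=\sum_C\big(\chi(Z_C)-\chi(\widetilde C)\big).
\]
Here $\chi=2-2g-n$ for a smooth curve of genus $g$ with $n$ points at
infinity. Neither $g$ nor $n$ decreases on passing to a finite cover, so no
term of the sum is positive. Hence $\cK=\cK'$, and
$\chi(Z_C)=\chi(\widetilde C)$ for all $C$.

$(ii)$ Suppose that the separable degree $d=d_C/q_C$ is greater than one. A
purely inseparable cover does not change $\chi$, so the Hurwitz formula
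gives $\chi(Z_C)\leq d\,\chi(\widetilde C)$. Therefore
$\chi(Z_C)=\chi(\widetilde C)\geq0$. These curves being affine, either both
are isomorphic to $\AF^1$ or both are isomorphic to $\GM$.

It remains to exclude the second case. There $\theta_C$ is a monomial map,
so its separable part is \'etale and cyclic of degree $d$. Take
$\Lambda=\ZZ/\ell$ with $\ell$ dividing $d$. Multiplying the sum of the
coordinates by $q_C$, we get an exact sequence of local systems
\[
0\to\widetilde\cL\to\theta_{C*}\Lambda\to\Lambda\to0
\]
on $\widetilde C$. Each of its terms is the direct image of its restriction
to $C^\circ$. Hence it receives a morphism from the pullback of the first
sequence in \eqref{eq:sequences} along the finite map $\widetilde C\to S$.
We obtain a commutative square
\[
\begin{array}{ccc}
H^1_c(S,\cI)&\xrightarrow{\ \sim\ }&H^2_c(S,\cK)\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^1_c(\widetilde C,\Lambda)&\longrightarrow&
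H^2_c(\widetilde C,\widetilde\cL).
\end{array}
\]
The right arrow is the projection onto the summand
$B_C\otimes\Lambda\simeq\ZZ/\ell$. The left arrow factors through
$H^1_c(S,\Lambda)=0$. This is a contradiction.
\end{proof}

For separable actions, the ramification of $\theta_C$ is controlled by the
singularities of $S$.

\begin{lemma}\label{lm:ramification}
Assume that the action is separable. Let $C$ be a component of $\Gamma$, let
$z\in Z_C$ lie above $s\in S$, and let $e_z$ be the ramification index of
$\theta_C$ at $z$. Then $e_z$ divides $|G_s|$. Moreover, if $\ell^c$ divides
$e_z$, then $G_s$ contains an element of order $\ell^c$.
\end{lemma}

\begin{proof}
Take $\Lambda$ as in Theorem~\ref{th:structure}~$(iii)$; its characteristic
is unrelated to the prime in the statement. Let $b=\theta_C(z)$, let $\xi$
be a geometric generic point of the henselization of $\widetilde C$ at $b$,
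and let $I$ be the inertia group at $b$. We view $\xi$ as a geometric point
of $S_s^*$. By \eqref{eq:open}, the set $\Omega$ of $U$-orbits above $\xi$
is the fiber of $\theta_C$ over $\xi$. The point $z$ corresponds to an
$I$-orbit of cardinality $e_z$ in $\Omega$.

Consider the image of $\cF_s\to\cF_\xi^I=(\Lambda^\Omega)^I$. By
Theorem~\ref{th:structure}~$(iii)$, it contains all invariant vectors with
sum zero, and also a vector with nonzero sum. So this map is surjective, and
its image contains $\sum_{O\in\Omega}[O]$. Lemma~\ref{lm:stalk} then shows
that every element of $\Omega$ equals $Uv$ for some $x\in\pi^{-1}(s)$ and
some $v\in V_x(\xi)$.

By Lemma~\ref{lm:local}~$(ii)$, the set $V_x(\xi)$ is a $G_s$-torsor with a
commuting action of $I$. So the $I$-orbit of $v$ has cardinality $|H|$,
where $H\subseteq G_s$ is a finite quotient of $I$. The map $v\mapsto Uv$ is
$I$-equivariant, hence $e_z$ divides $|H|$. Finally, $H$ is an extension of
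a cyclic group by a $p$-group \cite[Chapter~IV, \S2]{Se}, so its Sylow
$\ell$-subgroups are cyclic.
\end{proof}

\section{Free actions of wild type}\label{sec3}

In this section we construct free actions on affine spaces that are not
translations. We use coordinates $x,y,z$ on $\AF^3$.

\begin{notation}
Let $P\in\KK[z]$ be a polynomial of degree greater than one whose derivative
is constant. We put
\[
(w,c)=
\begin{cases}
\big(P(z)-xy,\ 1\big)&\text{if }P'\neq0,\\
\big(P(z)+xz-x^3y,\ 2\big)&\text{if }P'=0.
\end{cases}
\]
Let $\alpha_P$ be the $\GA$-action on
$\KK[x^{\pm1},y,z]=\KK[x^{\pm1},w,z]$ which fixes $x$ and $w$ and sends $z$
to $z+x^ct$.
\end{notation}

\begin{proposition}\label{pr:wild}
The action $\alpha_P$ extends to a free action on $\AF^3$, with ring of
invariants $\KK[x,w]$. Its degree in $t$ and the degree of its general orbit
are both equal to $\deg P$. The line $C=\{x=0\}$ is the only exceptional
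curve, and $\theta_C$ is the map $P:\AF^1\to\AF^1$. In particular,
$\alpha_P$ is not a translation.
\end{proposition}

\begin{proof}
According as $P'\neq0$ or $P'=0$, the action sends $y$ to
\[
y+\frac{P(z+xt)-P(z)}{x}\qquad\text{or}\qquad
y+t+\frac{P(z+x^2t)-P(z)}{x^3}.
\]
The first fraction is a polynomial congruent to $P't$ modulo $x$. In the
second one the numerator is divisible by $x^{2p}$, since $P\in\KK[z^p]$, so
the fraction is a polynomial divisible by $x$. Thus $\alpha_P$ extends to
$\AF^3$. It translates $z/x^c$ by $t$ where $x\neq0$, and it translates $y$
by a nonzero constant multiple of $t$ where $x=0$. Hence it is free.

After inverting $x$, the ring of invariants is $\KK[x^{\pm1},w]$. The
residue $P(z)$ of $w$ modulo $x$ is transcendental over $\KK$, so
$\KK[x^{\pm1},w]\cap\KK[x,y,z]=\KK[x,w]$. On the plane $x=0$ the field of
invariants is $\KK(z)$, which identifies $\theta_C$ with $P$. Finally, a
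general orbit is the graph of a polynomial in $z$ of degree $\deg P$, inside
a plane on which $x$ is constant.
\end{proof}

\begin{example}\label{ex:degree-p}
For $P=z+z^p$ and $P=z^p$ we obtain respectively
\[
(x,\ y+t+x^{p-1}t^p,\ z+xt)\qquad\text{and}\qquad
(x,\ y+t+x^{2p-3}t^p,\ z+x^2t).
\]
Both actions are defined over the prime field. The first is separable, and
each fiber of $\pi$ above $x=0$ consists of $p$ orbits. For the second,
every fiber of $\pi$ is a single orbit, but the fibers above $x=0$ are not
reduced.

These two actions come from monomorphisms $\GA\to\GA^2$ of group schemes
over the $x$-line which are not immersions. The existence of such
monomorphisms is a classical phenomenon, see \cite[Expos\'e~XVI, \S1]{SGA3}.
\end{example}

\begin{corollary}\label{cor:moduli}
For every $m\geq1$, the actions $\alpha_P$ with $P=z+Q(z^p)$ and $\deg Q=m$
form a family of dimension $m+1$ of free actions on $\AF^3$. Each conjugacy
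class meets this family in a set of dimension at most four.
\end{corollary}

\begin{proof}
Conjugate actions have isomorphic covers above their exceptional curves. So
if $\alpha_{P_1}$ and $\alpha_{P_2}$ are conjugate, then
$P_2=\beta\circ P_1\circ\gamma$ for two affine automorphisms $\beta,\gamma$
of $\AF^1$.
\end{proof}

\begin{remark}
The condition on $P'$ is necessary. Suppose that a free action on $\AF^3$
has a smooth quotient and a single exceptional curve, whose cover is a
polynomial $P$. If $P'\neq0$, then the action is separable, and
Lemma~\ref{lm:ramification} shows that $P'$ has no zero.
\end{remark}

\section{Free actions of tame type}\label{sec4}

We return to an acyclic variety $X$ as in Section~\ref{sec2}, and we let
$S^\reg$ be the smooth locus of $S$. We begin with the local fundamental
groups. The first assertion below is the \'etale analogue of part of
\cite[Lemma~2.3]{KS}.

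\begin{lemma}\label{lm:groups}
Assume that the action is separable, and let $s\in S$. The following hold.
\begin{enumerate}[$(i)$]
\item $\homo(G_s,\ZZ/\ell)=0$ for all $\ell\neq p$.
\item If $p\neq2$ and $G_s$ is not a $p$-group, then the Sylow $2$-subgroups
of $G_s$ are not cyclic. In particular, they are not trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Take $\Lambda=\ZZ/\ell$, and let $\iota:S^\reg\to S$ be the inclusion.
By Lemma~\ref{lm:cohomology}~$(i)$ we have $H^i_c(S^\reg,\Lambda)=0$ for
$i=2,3$. By duality, $H^1(S^\reg,\Lambda)=0$. The cone of
$\iota_!\Lambda\to R\iota_*\Lambda$ is supported at the singular points, and
its stalk at such a point $s$ is $R\Gamma(S_s^*,\Lambda)$. This gives an
exact sequence
\[
H^1(S^\reg,\Lambda)\to\bigoplus_{s\notin S^\reg}\homo(G_s,\Lambda)
\to H^2(S,\iota_!\Lambda).
\]
Since the cone has finite support, the last map factors through
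$H^2_c(S^\reg,\Lambda)=0$. So the middle term vanishes.

$(ii)$ By Theorem~\ref{th:structure}~$(i)$ there is a point $x$ above $s$.
By Lemma~\ref{lm:local}~$(ii)$, the finite group $G_s$ acts faithfully on
$V_x$. Let $\rho:G_s\to\mathrm{GL}_2(\KK)$ be the representation on the
cotangent space. An automorphism of order prime to $p$ acting trivially on
this space is the identity, so $\ker\rho$ is a $p$-group. By $(i)$, every
character $G_s\to\KK^*$ is trivial. In particular,
$\rho(G_s)\subseteq\mathrm{SL}_2(\KK)$.

Suppose that a Sylow $2$-subgroup is cyclic. If it were non-trivial, then a
generator would act on $G_s$ by left multiplication as an odd permutation,
contrary to $(i)$ for $\ell=2$. So $G_s$ has odd order. By Dickson's
classification, a finite subgroup of odd order of $\mathrm{SL}_2(\KK)$ has a
common eigenvector \cite[Chapter~3, Theorem~6.17]{Su}. The corresponding
character is trivial, so $\rho(G_s)$ is unipotent and $G_s$ is a $p$-group.
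\end{proof}

Next we show that exceptional curves are the only obstruction to triviality.

\begin{lemma}\label{lm:trivial}
If there is no exceptional curve, then $S$ is smooth and $X$ is
equivariantly isomorphic to $U\times S$.
\end{lemma}

\begin{proof}
The action is separable and all the $\cL_C$ vanish. By
Theorem~\ref{th:structure}~$(iii)$, the map $\tau$ is an isomorphism for
large $\ell$, so every fiber of $\pi$ is a single orbit. Above $S^\reg$ the
maps $\varphi$ of \ref{sit:slice} are \'etale, by
Lemma~\ref{lm:local}~$(ii)$. Hence $\pi$ is smooth above $S^\reg$. There
$U\times X\to X\times_SX$ is a morphism of smooth $X$-schemes which is an
isomorphism on fibers. So $\pi$ is a $U$-torsor over $S^\reg$.

Let $x\in X$, $s=\pi(x)$ and $g\in G_s$, and let $e:V_x\to V$ be the natural
map. The maps $e$ and $e\circ g$ have the same composite with $\pi$, and
this composite sends $V_x^*$ into $S^\reg$. Thus $e\circ g=u\cdot e$ on
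$V_x^*$ for a morphism $u:V_x^*\to U$. Since $U$ is affine and $V_x$ is
normal of dimension two, $u$ extends to $V_x$, and the equality persists. At
the closed point it reads $x=u(x)x$, so $u(x)=1$.

The two maps $(1,e\circ g)$ and $(u,e)$ from $V_x$ to $U\times V$ therefore
agree at the closed point. They also have the same composite with the
\'etale map $a$, so they coincide. Hence $e\circ g=e$, that is, $g=1$. We
conclude that all the $G_s$ are trivial, so $S=S^\reg$. Finally, a
$U$-torsor over the affine surface $S$ is trivial.
\end{proof}

The following theorem is the general form of our result.

\begin{theorem}\label{th:tame}
Let $X$ be a smooth, factorial, acyclic affine variety of dimension $r+2$
with a free action of $U$. The action is equivariantly trivial in each of
the following cases.
\begin{enumerate}[$(i)$]
\item $p\neq2$ and the action is of tame type.
\item $S$ is smooth and none of the degrees $d_C$ is divisible by $p$.
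\item In some closed embedding $X\subseteq\AF^N$, a general orbit has degree
smaller than $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:trivial} it suffices to show that there is no exceptional
curve. In cases $(i)$ and $(ii)$ the action is separable. So if $C$ is
exceptional, then $\theta_C$ is a polynomial map $\AF^1\to\AF^1$, by
Theorem~\ref{th:structure}~$(ii)$. Its degree is prime to $p$; in case $(i)$
this holds because the degree is the ramification index at infinity. Hence
the derivative of $\theta_C$ has a zero, and there is a point $z\in Z_C$
with $e_z>1$. In case $(ii)$ all the $G_s$ are trivial, and this contradicts
Lemma~\ref{lm:ramification}.

Consider case $(i)$, and suppose that an exceptional curve exists. The index
$e_z$ above is prime to $p$. By Lemma~\ref{lm:ramification}, one of the
groups $G_s$ is not a $p$-group, and by Lemma~\ref{lm:groups}~$(ii)$ its
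order is even. Let $2^c$ be the largest power of two dividing one of the
integers $|G_s|$, so that $c\geq1$.

We have $\mu_s=|G_s|$ for all $s$. Lemma~\ref{lm:cohomology}~$(ii)$, with
$\Lambda=\ZZ/2^c$, shows that $\bigoplus_CB_C\otimes\Lambda$ has an element
of order $2^c$. Hence $2^c$ divides $|B_C|$ for some exceptional curve $C$.
Let $Y\to\widetilde C$ be the subcover of $\theta_C$ with Galois group
$B_C$. As $Y$ is a normal finite image of $Z_C\simeq\AF^1$, it is an affine
line. The order of $B_C$ is prime to $p$, so $B_C$ fixes a point of $Y$,
namely the barycenter of any of its orbits. If $z'\in Z_C$ lies above this
point, then $|B_C|$ divides $e_{z'}$.

Let $s'\in S$ be the image of $z'$. By Lemma~\ref{lm:ramification}, the
group $G_{s'}$ contains an element of order $2^c$. By the maximality of $c$,
this element generates a Sylow $2$-subgroup of $G_{s'}$. This contradicts
Lemma~\ref{lm:groups}~$(ii)$.

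In case $(iii)$, Lemma~\ref{lm:degree} gives $d_C<p$ for all $C$. If $p=2$,
there is no exceptional curve. If $p\neq2$, case $(i)$ applies.
\end{proof}

For affine spaces we combine this with the cancellation theorem for the
plane. Let $K$ be a field and let $R$ be a $K$-algebra such that
$R[t_1,\dots,t_r]$ is a polynomial ring in $r+2$ variables over $K$. Then
$R$ is a polynomial ring in two variables if $K$ is perfect \cite{Ru}, and
also if $K$ is arbitrary and $r=1$ \cite{BG}.

\begin{corollary}\label{cor:unipotent}
Let $U$ be a smooth connected unipotent group of dimension $r\geq1$ over
$\KK$. The following hold.
\begin{enumerate}[$(i)$]
\item If $p\neq2$, a free action of $U$ on $\AF^{r+2}$ is a translation if
and only if it is of tame type.
\item A free action of $U$ on $\AF^{r+2}$ whose general orbit has degree
smaller than $p$ is a translation.
\item There is a free action of $U$ on $\AF^{r+2}$ whose general orbit has
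degree $p$ and which is not a translation.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions $(i)$ and $(ii)$ follow from Theorem~\ref{th:tame} and
cancellation. For $(iii)$, choose a central subgroup $\GA\subseteq U$, and
let it act on $\AF^3$ by the first action of Example~\ref{ex:degree-p}. Then
$U$ acts freely on the induced variety $U\times^{\GA}\AF^3$. A section of
the torsor $U\to U/\GA\simeq\AF^{r-1}$ identifies this variety with
$\AF^{r-1}\times\AF^3$. The $U$-orbits become the products of $\AF^{r-1}$
with the $\GA$-orbits. So a general orbit has degree $p$, and the quotient
morphism has disconnected fibers.
\end{proof}

We arrive at the sharp form of Kaliman's theorem in positive characteristic.

\begin{theorem}\label{th:main}
Let $K$ be any field of characteristic $p>0$. Consider a $\GA$-action on
$\AF^3_K$ given by
\[
t\cdot(x,y,z)=(f_1,f_2,f_3),\qquad f_1,f_2,f_3\in K[t,x,y,z],
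\]
without fixed points over an algebraic closure of $K$. If $\deg_tf_i<p$ for
$i=1,2,3$, then there is a polynomial coordinate system $(u_1,u_2,u_3)$ over
$K$ in which
\[
t\cdot(u_1,u_2,u_3)=(u_1,\ u_2,\ u_3+t).
\]
For every $K$, the conclusion fails for a free action with
$\max_i\deg_tf_i=p$.
\end{theorem}

\begin{proof}
Let $\KK$ be an algebraic closure of $K$. We first check that the action is
free over $\KK$. For a point $v\in\KK^3$, one of the polynomials
$f_i(t,v)-f_i(0,v)$ is nonzero. It has degree smaller than $p$ and vanishes
on the stabilizer scheme of $v$. The order of a finite subgroup scheme of
$\GA$ is a power of $p$, so this stabilizer is trivial.

The orbits are parametrized by polynomials of degree smaller than $p$. By
Theorem~\ref{th:tame}~$(iii)$, there exists $u_3\in\KK[x,y,z]$ with
$u_3(f_1,f_2,f_3)=u_3+t$. This identity is a system of linear equations over
$K$ in the coefficients of $u_3$, so we may choose $u_3\in K[x,y,z]$. Then
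$K[x,y,z]=R[u_3]$ is a polynomial ring over the ring of invariants $R$. By
cancellation, $R=K[u_1,u_2]$. The last assertion follows from
Example~\ref{ex:degree-p}.
\end{proof}

\begin{remark}
For $p=2$, our argument does not decide whether an action of tame type with
singular quotient can exist; this does not affect
Theorem~\ref{th:main}. We also do not know whether every free $\GA$-action
on $\AF^3$ leaves a coordinate invariant, as the actions $\alpha_P$ do.
\end{remark}

\end{document}
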